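\documentclass[twocolumn,pra,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\wrec}{\omega_{\mathrm{rec}}}
\newcommand{\eeff}{\epsilon_{\mathrm{eff}}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact Dynamical Control of Order in a Cavity-BEC System at Arbitrary Pump Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that periodic driving can keep a cavity-BEC system condensed arbitrarily far above the superradiant threshold, with the carrier intensity unchanged. A sideband of relative amplitude $f$, placed at the mirror image of the carrier about the cavity resonance, multiplies the critical intensity at fixed lattice depth by exactly $1/(1-f^2)$. This holds for any cavity linewidth and with all momentum modes retained. For negligible dispersive coupling we also prove that a slow ramp turns the density wave into an arbitrarily pure condensate, and that quantum noise needs a time at least proportional to the atom number to deplete a condensate. Finally, a pure phase modulation, which fixes the lattice depth by itself, removes the instability at every carrier intensity.
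\end{abstract}
\maketitle

Light pulses can restore a superconducting response in stripe-ordered cuprates \cite{Fausti}. One interpretation is that the drive weakens a dominant order, so that its competitor takes over. How far such a mechanism can be pushed is difficult to decide in a solid. A Bose-Einstein condensate (BEC) in a transversely pumped cavity offers a similar competition in a calculable form \cite{Ritsch,Mivehvar}. Above a critical pump intensity the condensate gives way to a checkerboard density wave (DW), which scatters pump light into the cavity \cite{Nagy08,Baumann,Klinder}.

Cosme, Georges, Hemmerich, and Mathey predicted that pump sidebands suppress this DW and restore the condensate, even though the carrier is left untouched \cite{Cosme}. They used truncated Wigner simulations near the threshold, and a Magnus expansion that gives the shift of the phase boundary at second order in the driving amplitude. The effect was then observed with a single sideband \cite{Georges18} and with pump modulation \cite{Georges21}. Analytical work on the driven problem has concentrated on the two-level Dicke model \cite{Bastidas,Chitra,Jara}, where a high-frequency expansion also yields an enlarged normal phase \cite{Das}. To our knowledge, no exact driven phase boundary is known for the cavity-BEC system. It has also remained open whether control is possible deep in the ordered phase, and how much of the condensate can be recovered there.

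In this Letter, we give a driving protocol for which these questions can be answered exactly. The critical intensity is obtained in closed form, and it diverges at a finite sideband amplitude. We prove that the condensate can be recovered to any accuracy, and we bound its depletion by quantum noise. No expansion in the driving amplitude or frequency enters these results. All proofs are contained in the text or in the Supplemental Materials.

The pump runs along $y$ and the cavity axis along $z$. We set $\hbar=k=1$. In the frame of the carrier, the Hamiltonian of $N$ atoms is
\begin{align}\label{eq:H}
\hat H={}&\delta\,\hat a^\dagger\hat a+\wrec\sum_i\left(-\nabla_i^2-V\cos^2y_i\right)\\
&+g\left(\alpha_p\hat a^\dagger+\alpha_p^*\hat a\right)\hat W+\frac{\Delta_0}{2}\hat a^\dagger\hat a\sum_i\cos2z_i .\nonumber
\end{align}
Here $\hat W=\sum_iW(y_i,z_i)$ with $W=\cos y\cos z$, $\Delta_0$ is the light shift per photon, and $g^2=\wrec|\Delta_0|$. The carrier lies $\delta>0$ below the cavity resonance, including the shift due to the uniform gas. The cavity field decays at the rate $\kappa>0$, and we write $\Omega^2=\delta^2+\kappa^2$. We retain all plane waves $e^{i(ny+mz)}$ that are coupled to the condensate, namely those with $n+m$ even. We call the last term of Eq.~\eqref{eq:H} the dispersive coupling.

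For $V=|\alpha_p(t)|^2$, Eq.~\eqref{eq:H} is the model of Ref.~\cite{Cosme}, written for a complex pump amplitude. We keep the lattice depth $V\ge0$ constant in time. The difference $V-|\alpha_p(t)|^2$ can be supplied by auxiliary standing waves that do not scatter into the cavity, with nodes displaced by a quarter wavelength when the difference is negative. A second protocol, given at the end, needs no auxiliary light.

We add a single sideband at a frequency $\delta$ \emph{above} the cavity resonance,
\begin{equation}\label{eq:drive}
\alpha_p(t)=\sqrt{\epsilon_0}\left(1+fe^{-2i\delta t}\right),\qquad 0\le f<1 .
\end{equation}
As in Ref.~\cite{Cosme}, the carrier intensity $\epsilon_0$ is independent of the driving amplitude. Without the dispersive coupling the cavity obeys $\dot{\hat a}=-(\kappa+i\delta)\hat a-ig\alpha_p\hat W+\sqrt{2\kappa}\,\hat a_{\rm in}$. The operator $e^{-2i\delta t}\hat a^\dagger$ has the same free evolution as $\hat a$, so we introduce the bosonic mode
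\begin{equation}\label{eq:b}
\hat b=\frac{\hat a+fe^{-2i\delta t}\hat a^\dagger}{\sqrt{1-f^2}} .
\end{equation}
Since $\alpha_p-fe^{-2i\delta t}\alpha_p^*=\sqrt{\epsilon_0}(1-f^2)$ is constant, we find
\begin{align}\label{eq:map}
&\alpha_p\hat a^\dagger+\alpha_p^*\hat a=\sqrt{\eeff}\,(\hat b+\hat b^\dagger),\quad \eeff=\epsilon_0(1-f^2),\nonumber\\
&\dot{\hat b}=-(\kappa+i\delta)\hat b-ig\sqrt{\eeff}\,\hat W+\sqrt{2\kappa}\,\hat b_{\rm in}.
\end{align}
These are the equations of an \emph{undriven} system with pump intensity $\eeff$. The drive survives only in the noise $\hat b_{\rm in}$, which is built from $\hat a_{\rm in}$ as in Eq.~\eqref{eq:b} and describes squeezed vacuum. The reduction holds for every $N$ and every atomic state.

Two tones placed symmetrically about a cavity resonance are a known tool in optomechanics. Equal tones give backaction evasion \cite{Braginsky,Clerk}, a case that Malz and Nunnenkamp solved beyond the rotating-wave approximation \cite{Malz}. Unequal tones cool a Bogoliubov mode of the mechanical oscillator, with a coupling set by the difference of the intensities \cite{Kronwald}. Two-tone pumps have also been used to shape collective spin interactions in a cavity \cite{Luo}. Equation~\eqref{eq:map} builds on these ideas. Because it transforms only the light, it needs neither a harmonic degree of freedom nor a rotating-wave approximation, and it applies across the phase transition.

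We now determine the phase boundary. Let $h$ be the one-particle lattice Hamiltonian in Eq.~\eqref{eq:H}, shifted so that its ground state $\psi_0$, the BEC mode, has zero energy. We denote its gap by $\gamma$ and the DW susceptibility by
\begin{equation}\label{eq:chi}
\chi=2\av{\psi_0|Wh^{-1}W|\psi_0}\le1/\wrec .
\end{equation}
The bound follows from $\|W\psi_0\|^2\le1/2$ and from $h\ge\wrec$ on states with $m=\pm1$. In mean-field theory, with $\alpha=\av{\hat a}$, order parameter $\Theta=\av{\psi|W|\psi}$, and $X=-2g\,\re(\alpha_p^*\alpha)$, Eq.~\eqref{eq:map} gives
\begin{align}\label{eq:mf}
&i\dot\psi=(h-XW)\psi,\qquad \ddot X+2\kappa\dot X+\Omega^2X=\Omega^2G\Theta,\nonumber\\
&G=2Ng^2\delta\,\eeff/\Omega^2 .
\end{align}
The dispersive coupling drops out when we linearize about the condensate, so the next result holds for the complete Hamiltonian \eqref{eq:H}. For $G\chi<1$, all linear fluctuations stay bounded, and $\alpha$ and $\Theta$ decay to zero. For $G\chi>1$, a fluctuation grows exponentially. The critical carrier intensity is therefore
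\begin{equation}\label{eq:main}
\epsilon_c(f)=\frac{\epsilon_c(0)}{1-f^2},\qquad
\epsilon_c(0)=\frac{\delta^2+\kappa^2}{2N\delta\,\wrec|\Delta_0|\,\chi}.
\end{equation}
The shift is unbounded, and the enlarged BEC phase contains no parametric instability for any $\delta$, $\kappa$, or $\wrec$.

By Eq.~\eqref{eq:chi}, the condition $\eeff<\Omega^2/(2N\delta|\Delta_0|)$ guarantees stability at every lattice depth, including $V=\epsilon_0$. Reference~\cite{Cosme} uses $N|\Delta_0|=2\pi\times21.6$~kHz, $\delta=2\pi\times22$~kHz, and $\kappa=2\pi\times4.5$~kHz, for which this condition is met when $\eeff<0.53$. Consider $\epsilon_0=15$, about ten times the carrier intensity studied there with these parameters. A sideband at $44$~kHz with $0.983\le f<1$ then stabilizes the condensate.

The protocol is also close to optimal in power. For $\delta\ge\kappa$, take any periodic pump whose time-averaged cavity response damps atomic motion at all frequencies. If it reduces the static response to that of an intensity $\eeff$, its sidebands must carry a total intensity
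\begin{equation}\label{eq:cost}
S\ge\epsilon_0-\frac{2\delta^2}{\delta^2+\kappa^2}\,\eeff .
\end{equation}
Equation~\eqref{eq:drive} uses $S=\epsilon_0-\eeff$. This is within $\eeff$ of the bound, and attains it for $\delta=\kappa$.

Next, we ask whether the condensate can be reached from the DW state. Here, and in the treatment of quantum noise, we neglect the dispersive coupling. The energy
\begin{equation}\label{eq:E}
E=\av h-X\Theta+\frac{X^2+\dot X^2/\Omega^2}{2G}
\end{equation}
obeys $\dot E=-2\kappa\dot X^2/(G\Omega^2)$, so it never increases, although the system is driven. The atomic problem is equivalent to two ferromagnetically coupled rotors. From the Lee-Yang theorem we deduce that the transition is continuous at every $V$, and that
\begin{equation}\label{eq:coercive}
E\ge(1-G\chi)\av h
\end{equation}
in every state. Below the threshold \eqref{eq:main} the condensate is thus the global minimum of $E$, and it is nonlinearly stable.

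This does not yet imply recovery, since excited superpositions that leave the cavity dark never relax \cite{Mayr}. We show that the energy left in such states can be made arbitrarily small. Take any $\epsilon_0>\epsilon_c(0)$, any $f$ with $\epsilon_c(f)>\epsilon_0$, and any $\eta>0$, and start from the DW ground state of the undriven system. Then the sideband can be raised to $f$ in finitely many steps, with finite hold times, such that
\begin{equation}\label{eq:recover}
|\av{\psi_0|\psi(t)}|^2\ge1-\eta\quad\text{at all later times.}
\end{equation}
The simulations of Ref.~\cite{Cosme} found poor recovery for a broad cavity line. With the present protocol, Eq.~\eqref{eq:recover} holds for every $\kappa>0$, although we do not bound the duration of the ramp.

Photon loss also causes diffusion out of the condensate, as is known from the linearized undriven theory \cite{Nagy10}. We bound this effect directly in the $N$-atom master equation. Let all atoms start in $\psi_0$, with the cavity in vacuum and $G\chi<1$. The number of atoms outside the BEC mode satisfies
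\begin{align}\label{eq:quantum}
\av{\hat N_{\rm ex}(t)}&\le\frac{\Lambda(\kappa t+\tfrac12)+\sqrt{\wrec/(2\chi)}}{\gamma(1-G\chi)},\\
\Lambda&=\frac{\Omega^2}{\delta}\,\frac{1+f}{1-f}.\nonumber
\end{align}
At fixed $G$ the right-hand side is independent of $N$. The lifetime of the driven condensate therefore grows at least linearly with the atom number.

Finally, we return to the model of Ref.~\cite{Cosme} with $V=|\alpha_p|^2$, with the dispersive coupling, and without auxiliary light. We choose the pure phase modulation
\begin{equation}\label{eq:pm}
\alpha_p=Pe^{-i\delta t}\Big[\sigma(t)\sqrt{1-\mu^2\sin^2\delta t}+i\mu\sin\delta t\Big],
\end{equation}
where $\sigma(t)=\mathrm{sgn}(\cos\delta t)$ and $P$ is adjusted to keep the carrier intensity at $\epsilon_0$. The undriven pump is $\mu=1$. At $\mu=0$, all linear fluctuations of the condensate stay bounded, for every $\epsilon_0$ and with all momentum modes retained. A small $\mu>0$ adds damping, which we prove for any even momentum cutoff, such as $|n|,|m|\le6$ in Ref.~\cite{Cosme}. If $\delta$ avoids a countable set of resonances, an excitation $\phi_j$ with frequency $\nu_j$ and overlap $c_j=\av{\phi_j|W|\psi_0}$ decays at the rate
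\begin{equation}\label{eq:rate}
\Gamma_j=\frac{4\pi\mu\,Ng^2\epsilon_0\,c_j^2\,\delta\kappa\nu_j}{(\Omega^2-\nu_j^2)^2+4\kappa^2\nu_j^2}\,[1+O(\mu)] .
\end{equation}
Fluctuations of the cavity field and of the DW order then vanish exponentially, however large the carrier intensity.

In conclusion, dynamical suppression of DW order in a cavity-BEC system is not confined to the vicinity of the transition. A mirror sideband moves the phase boundary by an exactly known and unbounded factor, and phase modulation alone stabilizes the condensate at any carrier intensity. These two results include the dispersive coupling. Equations~\eqref{eq:recover} and \eqref{eq:quantum} do not, so they describe the limit $N\Delta_0\to0$ at fixed $G$, rather than the parameters of Ref.~\cite{Cosme}. With this coupling, our nonlinear result is that a perturbation of small energy $E$ stays small for a time at least of order $E^{-1/2}$. We have not treated collisions, a trap, or a mistuned sideband, which can cause an instability in two-tone optomechanics \cite{Shomroni}. The mechanism acts entirely on the bosonic mode that mediates the order. This supports the view of Ref.~\cite{Cosme} that such a mode should be kept as a dynamical variable when competing orders are controlled with light.

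\newpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Materials: Exact dynamical control of order in a cavity-BEC system at arbitrary pump strength}
\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Dynamical protocol and equations of motion}

The mean-field equations of Eq.~\eqref{eq:H} are
\begin{equation}\label{eq:full}
i\dot\psi=\Big[h-XW+\frac{\Delta_0}{2}|\alpha|^2\cos2z\Big]\psi,\qquad
\dot\alpha=-\Big[\kappa+i\delta+\frac{iN\Delta_0}{2}\av{\cos2z}\Big]\alpha-igN\alpha_p\Theta ,
\end{equation}
where $\psi$ is normalized and has finite kinetic energy. The BEC mode does not depend on $z$. Hence $(\psi,\alpha)=(\psi_0,0)$ is a solution for every pump waveform, and both dispersive terms are of second order in the deviation from it. We omit these terms unless stated otherwise.

For the drive \eqref{eq:drive}, let $\beta=\av{\hat b}$ and
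\begin{equation}\label{eq:XY}
X=-g\sqrt{\eeff}\,(\beta+\beta^*),\qquad Y=g\sqrt{\eeff}\,[(\kappa+i\delta)\beta+\mathrm{c.c.}].
\end{equation}
Equation~\eqref{eq:map} and the identity $(\kappa+i\delta)^2=2\kappa(\kappa+i\delta)-\Omega^2$ give
\begin{equation}\label{eq:osc}
\dot X=Y,\qquad \dot Y=-2\kappa Y-\Omega^2(X-G\Theta),
\end{equation}
which is Eq.~\eqref{eq:mf}. The real-linear map $\alpha\mapsto(X,Y)$ and its inverse are bounded, uniformly in $t$ and for $f$ in compact subsets of $[0,1)$. The energy \eqref{eq:E} can be written as
\begin{equation}\label{eq:EQ}
E=\av h-\tfrac12G\Theta^2+Q,\qquad Q=\frac{(X-G\Theta)^2+Y^2/\Omega^2}{2G}.
\end{equation}
Since $d\av{h-XW}/dt=-Y\Theta$, we obtain
\begin{equation}\label{eq:Edot}
\dot E=-Y\Theta+\frac YG\Big(X+\frac{\dot Y}{\Omega^2}\Big)=-\frac{2\kappa Y^2}{G\Omega^2}.
\end{equation}
As $|\Theta|\le1$, the quantities $\av h$, $X$, and $Y$ remain bounded, and $\int_0^\infty Y^2dt<\infty$. Also $|\dot\Theta|\le2\wrec\|\nabla\psi\|$ is bounded, and so are $\dot Y$ and $\ddot Y$. A square-integrable function with bounded derivative tends to zero, so $Y\to0$. Boundedness of $\ddot Y$ then gives $\dot Y\to0$. Therefore
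\begin{equation}\label{eq:relax}
Y\to0,\qquad X-G\Theta\to0,\qquad Q\to0\qquad(t\to\infty).
\end{equation}

\section{Advantage of the mirror sideband over other protocols}

For a general pump, let $p(t)=e^{i\delta t}\alpha_p(t)$ be the amplitude in the frame of the cavity. Up to a decaying transient, Eq.~\eqref{eq:full} gives
\begin{equation}\label{eq:kernel}
X(t)=2g^2N\int^t e^{-\kappa(t-t')}K(t,t')\,\Theta(t')\,dt',\qquad K(t,t')=\im[p(t)p^*(t')].
\end{equation}
For Eq.~\eqref{eq:drive} the kernel is stationary, $K=\eeff\sin\delta(t-t')$.

Only a mirror pair of tones has a nonzero stationary kernel. Indeed, let $p$ be bounded and continuous, with $K=k(t-t')\not\equiv0$. All translates of $k$ lie in the span of $\re p$ and $\im p$, so $k$ solves a second-order linear differential equation with constant coefficients. Being odd and bounded, it is a multiple of $\sin\delta'\tau$ for some $\delta'>0$. Its translates fill that span, so $p=p_+e^{i\delta't}+p_-e^{-i\delta't}$. A nonzero carrier requires $\delta'=\delta$.

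To prove Eq.~\eqref{eq:cost}, write a periodic pump as $p=\sum_lp_le^{i\delta_lt}$, with $\delta_0=\delta$, $|p_0|^2=\epsilon_0$, and $S=\sum_{l\ne0}|p_l|^2<\infty$. The average of $K(t,t-\tau)$ over $t$ is $\sum_l|p_l|^2\sin\delta_l\tau$. The time-averaged response of $X$ to $\Theta=e^{-i\nu t}$ is therefore
\begin{equation}\label{eq:resp}
\mathcal G(\nu)=2g^2N\sum_l\frac{|p_l|^2\delta_l}{(\kappa-i\nu)^2+\delta_l^2}.
\end{equation}
We define $\eeff$ by $\mathcal G(0)=2g^2N\delta\,\eeff/\Omega^2$. Damping at all frequencies means $\im\mathcal G(\nu)\ge0$ for $\nu>0$. For $\lambda\ge0$, the Kramers-Kronig relation
\begin{equation}
\mathcal G(i\lambda)=\frac2\pi\int_0^\infty\frac{\nu\,\im\mathcal G(\nu)}{\nu^2+\lambda^2}\,d\nu
\end{equation}
holds term by term, and the sum converges absolutely. It implies $\mathcal G(i\lambda)\le\mathcal G(0)$. Taking $\lambda=\delta-\kappa$ and using $|\delta_l|/(\delta^2+\delta_l^2)\le1/(2\delta)$, we find
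\begin{equation}
\frac{\epsilon_0-S}{2\delta}\le\sum_l\frac{|p_l|^2\delta_l}{\delta^2+\delta_l^2}\le\frac{\delta\,\eeff}{\Omega^2},
\end{equation}
which is Eq.~\eqref{eq:cost}.

\section{Derivation of the exact phase boundary}

Put $\psi=\psi_0+u$ with $u\perp\psi_0$. The linearization of the complete equations \eqref{eq:full} consists of Eq.~\eqref{eq:osc} and
\begin{equation}\label{eq:lin}
i\dot u=hu-XW\psi_0,\qquad \Theta=2\,\re\av{W\psi_0|u}.
\end{equation}

Let $G\chi<1$. The quadratic energy $E_2=\av{u|h|u}-G\Theta^2/2+Q$ obeys Eq.~\eqref{eq:Edot}, by the same calculation. The Cauchy-Schwarz inequality gives $\Theta^2\le2\chi\av{u|h|u}$, so
\begin{equation}
E_2\ge(1-G\chi)\av{u|h|u}+Q .
\end{equation}
All fluctuations of finite energy are therefore bounded. So is $\dot\Theta=2\,\im\av{hW\psi_0|u}$, and Eq.~\eqref{eq:relax} follows as before. The bounded quantity $I=2\,\im\av{h^{-1}W\psi_0|u}$ satisfies
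\begin{equation}
\dot I=\chi X-\Theta=(\chi-1/G)X+o(1).
\end{equation}
We average this equation over $[t,t+L]$. Since $\dot X\to0$, we obtain $\limsup_{t\to\infty}|(\chi-1/G)X|\le2\sup|I|/L$ for every $L$. Hence $X\to0$, and with it $\Theta\to0$ and $\alpha\to0$.

Let $G\chi>1$. The ansatz $X=e^{\lambda t}$, $u=iX(\lambda+ih)^{-1}W\psi_0$ with $\lambda>0$ solves the linear equations if
\begin{equation}
\lambda^2+2\kappa\lambda+\Omega^2=2\Omega^2G\,\av{\psi_0|Wh(h^2+\lambda^2)^{-1}W|\psi_0}.
\end{equation}
The left side is the smaller one at $\lambda=0$ and the larger one as $\lambda\to\infty$. A positive root exists, which completes the proof of Eq.~\eqref{eq:main}.

\section{Continuity of the transition}

Let $e(X)$ be the ground state energy of $H(X)=h-XW$. The ground state is positive and nondegenerate, so $e$ is real analytic. It is also concave and even. We set
\begin{equation}
\varphi(s)=-e(\sqrt s),\qquad \vartheta(X)=-e'(X)=2X\varphi'(X^2).
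\end{equation}
Here $\vartheta(X)$ is the ground state expectation value of $W$, so $|\vartheta|\le1$. Perturbation theory gives $\varphi(0)=0$ and $\varphi'(0)=\chi/2$. We now show that
\begin{equation}\label{eq:concave}
\varphi''(s)<0\qquad\text{for all } s\ge0 .
\end{equation}

We use the Lee-Yang theorem for the XY model \cite{LY}. It states that on a finite graph with $J_{ij}\ge0$ and $b_i\ge0$, the function
\begin{equation}\label{eq:Z}
Z(X)=\int\prod_id\theta_i\,\exp\Big[\sum_{ij}J_{ij}\cos(\theta_i-\theta_j)+X\sum_ib_i\cos\theta_i\Big]
\end{equation}
has only purely imaginary zeros. This function is even and of exponential type, so Hadamard factorization gives $Z(X)=Z(0)\prod_l(1+X^2/x_l^2)$ with real $x_l$, as in Ref.~\cite{Newman}. Thus $\ln Z(\sqrt s)$ has a nonpositive second derivative and a nonnegative third derivative in $s$.

Introduce the angles $\theta_\pm=z\pm y$. The plane waves with $n+m$ even are exactly those that are $2\pi$-periodic in each angle. Up to a constant,
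\begin{equation}
H(X)=-2\wrec(\partial_+^2+\partial_-^2)+\mathcal V,\qquad
\mathcal V=-\frac{\wrec V}{2}\cos(\theta_+-\theta_-)-\frac X2(\cos\theta_++\cos\theta_-).
\end{equation}
Let $\mathcal T_\tau$ be the convolution, in each angle, with the normalized kernel $e^{J\cos\theta}$, where $J=1/(4\wrec\tau)$. It is a contraction, and its Fourier multipliers in each angle are the Bessel ratios $I_l(J)/I_0(J)=1-2\wrec\tau l^2+O(\tau^2)$. With $\tau=T/r$, the Trotter-Chernoff product formula gives
\begin{equation}
\av{1|e^{-TH(X)}|1}\propto\lim_{r\to\infty}\av{1|(\mathcal T_\tau e^{-\tau\mathcal V})^r|1},
\end{equation}
with a prefactor independent of $X$. For each $r$, the matrix element on the right is a partition function \eqref{eq:Z} on a two-leg ladder. Its couplings are nonnegative because $V\ge0$. The constant function overlaps the ground state, so $T^{-1}\ln\av{1|e^{-TH(X)}|1}\to-e(X)$. Signs of finite differences survive pointwise limits, and hence $\varphi''\le0$ and $\varphi'''\ge0$.

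If $\varphi''(s_0)=0$, these inequalities force $\varphi''=0$ on $[s_0,\infty)$, and by analyticity everywhere. Then $\vartheta(X)=\chi X$, which contradicts $|\vartheta|\le1$. This proves Eq.~\eqref{eq:concave}.

We need two consequences. First, $\varphi(s)\le\chi s/2$, that is,
\begin{equation}\label{eq:gauss}
h\ge XW-\chi X^2/2\qquad\text{for all real }X .
\end{equation}
Choosing $X=\Theta/\chi$ gives $\Theta^2\le2\chi\av h$ in every state. With Eq.~\eqref{eq:EQ}, this yields $E\ge(1-G\chi)\av h+Q$ and hence Eq.~\eqref{eq:coercive}.

Second, the minimum of $E$ at fixed $G$ is
\begin{equation}\label{eq:U}
U(G)=\min_\psi\big[\av h-\tfrac12G\Theta^2\big]=\min_X\big[e(X)+X^2/(2G)\big]\le0 .
\end{equation}
The derivative $\varphi'$ decreases strictly from $\chi/2$ to zero. For $G\chi>1$ the minimizers are therefore $\pm X_*$, where $X_*$ is the unique positive solution of $2G\varphi'(X_*^2)=1$. These are the two DW ground states. Their order parameter $\Theta_*(G)=X_*/G=\vartheta(X_*)$ is continuous and increasing in $G$, and it tends to zero as $G\downarrow1/\chi$.

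\section{Recovery of the condensate}

Let $G_0>1/\chi$ be the undriven coupling and $G_f=G_0(1-f^2)<1/\chi$ the final one. Fix an intermediate value $\bar G=G_0(1-\bar f^2)$ in $(1/\chi,G_0)$. We follow the excess energy $D=E-U(G)\ge0$. Constants denoted by $C$ may depend on $\bar G$, but not on the number of steps.

\emph{Holding the sideband fixed.} Let $G\in[\bar G,G_0]$, and let $D$ be the excess energy at the start of the hold. We claim that
\begin{equation}\label{eq:hold}
\limsup_{t\to\infty}\Theta^2\le\Theta_*(G)^2+CD .
\end{equation}
An energy estimate alone would give an error of order $\sqrt D$, which is too large for the argument below.

By Eq.~\eqref{eq:relax}, $|X|\le2G_0$ at late times. On this interval the gap of $H(X)$ is at least some $\gamma_1>0$. Let $\Pi$ be the ground state projector of $H(X)$, let $\Pi_\perp=1-\Pi$, and let $R=\Pi_\perp[H(X)-e(X)]^{-1}\Pi_\perp$. Equations~\eqref{eq:E} and \eqref{eq:U} give
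\begin{equation}
\gamma_1\av{\Pi_\perp}\le\av{H(X)}-e(X)\le D .
\end{equation}
The bounded operator $B=-i(RW\Pi-\Pi WR)$ depends smoothly on $X$ and satisfies $i[H(X),B]=\Pi_\perp W\Pi+\Pi W\Pi_\perp$. Consequently,
\begin{equation}
\Theta-\vartheta(X)=\av{\Pi_\perp W\Pi_\perp}-\vartheta(X)\av{\Pi_\perp}+\frac{d\av B}{dt}-Y\av{\partial_XB}.
\end{equation}
The first two terms together are at most $2D/\gamma_1$ in magnitude. We average over $[t,t+L]$, and let first $t$ and then $L$ tend to infinity. By Eq.~\eqref{eq:relax}, the variation of $X$ and $\Theta$ over such a window vanishes, so
\begin{equation}\label{eq:selfcons}
\limsup_{t\to\infty}|\Theta-\vartheta(G\Theta)|\le2D/\gamma_1 .
\end{equation}
Let $c>0$ be the minimum of $|\varphi''|$ on $[0,G_0^2]$. Whenever $|\Theta|\ge\Theta_*(G)$,
\begin{equation}
|\Theta-\vartheta(G\Theta)|=2G|\Theta|\big[\varphi'(X_*^2)-\varphi'(G^2\Theta^2)\big]\ge2c\,\bar G^3\Theta_*(\bar G)\big[\Theta^2-\Theta_*(G)^2\big].
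\end{equation}
Together with Eq.~\eqref{eq:selfcons}, this proves Eq.~\eqref{eq:hold}.

\emph{Changing the sideband.} At a step, $\psi$ and $\alpha$ are continuous, whereas $X$ and $Y$ jump. For a sideband amplitude $f'$ and constant $\Theta$, the periodic cavity field is $a_{f'}(t)\Theta$, with
\begin{equation}
a_{f'}(t)=-igN\sqrt{\epsilon_0}\left[\frac1{\kappa+i\delta}+\frac{f'e^{-2i\delta t}}{\kappa-i\delta}\right].
\end{equation}
This field corresponds to $(X,Y)=(G\Theta,0)$. Thus $Q$ is a positive quadratic form in $\alpha-a_{f'}(t)\Theta$, with upper and lower bounds uniform in $t$ and in $f'\in[0,f]$. A step of size $\Delta f$ therefore gives
\begin{equation}\label{eq:step}
Q_{\rm after}\le C_0\big[Q_{\rm before}+(\Delta f)^2\Theta^2\big],
\end{equation}
where $C_0$ does not depend on $\bar G$.

\emph{The ramp.} Take $f_k=k\bar f/n$ for $k=0,\dots,n$, and put $G_k=G_0(1-f_k^2)$. The decrements $d_k=G_k-G_{k+1}$ are at most $2G_0/n$. Let $D_k$ be the excess energy at the start of stage $k$, so that $D_0=0$. By Eqs.~\eqref{eq:relax} and \eqref{eq:hold}, a finite hold time suffices to reach
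\begin{equation}\label{eq:wait}
Q\le n^{-2},\qquad\Theta^2\le\Theta_*(G_k)^2+CD_k+n^{-1}.
\end{equation}
By Eqs.~\eqref{eq:EQ} and \eqref{eq:step}, the next step raises $E$ by at most $d_k\Theta^2/2+Cn^{-2}$. It raises $U$ by at least $d_k\Theta_*(G_{k+1})^2/2$, as one sees by using the minimizer at $G_{k+1}$ as a trial state at $G_k$. Hence
\begin{equation}
D_{k+1}\le\Big(1+\frac Cn\Big)D_k+\frac{G_0}{n}\big[\Theta_*(G_k)^2-\Theta_*(G_{k+1})^2\big]+\frac C{n^2}.
\end{equation}
The square brackets are nonnegative and sum to at most one. Iteration gives $D_n\le e^C(G_0+C)/n$.

At $G_n=\bar G$ we wait once more until Eq.~\eqref{eq:wait} holds, and then switch directly to $f$. Since $U\le0$, the energy after this last step satisfies
\begin{equation}
E_f\le D_n+\tfrac12G_0\Theta^2+C_0(n^{-2}+\Theta^2)\le\big(\tfrac12G_0+C_0\big)\Theta_*(\bar G)^2+O(1/n).
\end{equation}
It becomes arbitrarily small if we first choose $\bar G$ close to $1/\chi$ and then $n$ large. At all later times, Eqs.~\eqref{eq:coercive} and \eqref{eq:Edot} give
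\begin{equation}
1-|\av{\psi_0|\psi}|^2\le\frac{\av h}{\gamma}\le\frac{E_f}{\gamma(1-G_f\chi)},
\end{equation}
which proves Eq.~\eqref{eq:recover}.

\section{Effect of the dispersive coupling}

We restore the dispersive terms in Eq.~\eqref{eq:full}, keep the definitions \eqref{eq:XY} and \eqref{eq:EQ}, and take $G\chi<1$. Then $\av h$, $\Theta^2$, $Q$, and $|\alpha|^2/N$ are all bounded by constant multiples of $E$. In addition,
\begin{equation}
\wrec\|\partial_z\psi\|^2\le\av h,\qquad|\av{\cos2z}|\le\|\partial_z\psi\|,\qquad|\av{[\cos2z,h]}|\le4\wrec\|\partial_z\psi\|,
\end{equation}
where the last two bounds follow from integration by parts. The dispersive terms add two contributions to $\dot E$. One is $\tfrac12\Delta_0|\alpha|^2\av{i[\cos2z,h]}$. The other is the change of $Q$ under $\dot\alpha=-\tfrac i2N\Delta_0\av{\cos2z}\alpha$. Both are bounded by multiples of $E^{3/2}$, so $\dot E\le CE^{3/2}$. It follows that $E(t)\le4E(0)$ for $t\le1/[C\sqrt{E(0)}]$.

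\section{Quantum fluctuations at finite atom number}

We use the master equation $\dot\rho=-i[\hat H,\rho]+\kappa(2\hat a\rho\hat a^\dagger-\{\hat a^\dagger\hat a,\rho\})$, without the dispersive coupling. Let $\mathcal L$ be its adjoint generator plus the explicit time derivative. Define $\hat X$ and $\hat Y$ by Eq.~\eqref{eq:XY} with $\beta\to\hat b$, and set
\begin{equation}
\hat E=\hat H_{\rm at}-\hat X\hat W+\frac N{2G}\Big(\hat X^2+\frac{\hat Y^2}{\Omega^2}\Big),\qquad\hat H_{\rm at}=\sum_ih_i .
\end{equation}
Equation~\eqref{eq:map} gives the operator identities
\begin{equation}
\mathcal L\hat X=\hat Y,\qquad\mathcal L\hat Y=-2\kappa\hat Y-\Omega^2\big(\hat X-G\hat W/N\big),\qquad\mathcal L(\hat H_{\rm at}-\hat X\hat W)=-\hat Y\hat W .
\end{equation}
For $\hat O=\zeta\hat a+\zeta^*\hat a^\dagger$, one has $\mathcal L\hat O^2=\{\hat O,\mathcal L\hat O\}+2\kappa|\zeta|^2$. Both $\hat X$ and $\hat Y/\Omega$ have this form, with $|\zeta|^2\le g^2\epsilon_0(1+f)^2=G\Lambda/(2N)$. The terms containing $\hat W$ cancel, and we obtain
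\begin{equation}
\mathcal L\hat E\le-\frac{2\kappa N}{G\Omega^2}\hat Y^2+\kappa\Lambda .
\end{equation}
In the initial state $\av{\hat H_{\rm at}}=\av{\hat X\hat W}=0$ and $\av{\hat O^2}=|\zeta|^2$. Thus $\av{\hat E(t)}\le\Lambda(\kappa t+\frac12)$.

For a lower bound, we complete the square to get $\hat E\ge\hat H_{\rm at}-G\hat W^2/(2N)$. We then localize in $\hat W$ with the functions
\begin{equation}
F_w=(2\pi\ell^2)^{-1/4}\exp\big[-(\hat W-w)^2/(4\ell^2)\big],\qquad\int F_w^2\,dw=1 .
\end{equation}
The localization formula \cite{IMS}, together with $|\nabla W|^2\le1$, gives
\begin{equation}
\hat H_{\rm at}=\int F_w\hat H_{\rm at}F_w\,dw-\wrec\int\sum_i|\nabla_iF_w|^2dw\ge\int F_w\hat H_{\rm at}F_w\,dw-\frac{N\wrec}{4\ell^2}.
\end{equation}
Summing Eq.~\eqref{eq:gauss} over the atoms, with $X=w/(N\chi)$, yields $\hat H_{\rm at}\ge[\hat W^2-(\hat W-w)^2]/(2N\chi)$. We insert this in the integral and choose $\ell^2=N\sqrt{\wrec\chi/2}$:
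\begin{equation}
\hat H_{\rm at}\ge\frac{\hat W^2-\ell^2}{2N\chi}-\frac{N\wrec}{4\ell^2}=\frac{\hat W^2}{2N\chi}-\sqrt{\frac{\wrec}{2\chi}} .
\end{equation}
For $G\chi<1$ this implies $\hat E\ge(1-G\chi)\hat H_{\rm at}-\sqrt{\wrec/(2\chi)}$. Since $\hat H_{\rm at}\ge\gamma\hat N_{\rm ex}$, Eq.~\eqref{eq:quantum} follows.

\section{Phase modulation without auxiliary light}

The pump \eqref{eq:pm} has constant modulus, so $V=P^2$ is static and Eq.~\eqref{eq:lin} applies. In the frame of the cavity, $p=p_1+i\mu P\sin\delta t$, where $p_1$ is real and even in $t$. The first harmonic of $p_1$ is $PA\cos\delta t$, with
\begin{equation}
A(\mu)=\frac1\pi\int_0^{2\pi}|\cos\theta|\sqrt{1-\mu^2\sin^2\theta}\,d\theta,\qquad A(0)=\frac4\pi .
\end{equation}
The carrier amplitude is $P(A+\mu)/2$, so we set $P=2\sqrt{\epsilon_0}/(A+\mu)$. Writing $e^{i\delta t}\alpha=\alpha_1+i\alpha_2$, the linearized cavity equations are
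\begin{equation}\label{eq:quad}
\dot\alpha_1=-\kappa\alpha_1+gN\mu P\sin(\delta t)\,\Theta,\qquad
\dot\alpha_2=-\kappa\alpha_2-gNp_1\Theta,\qquad
X=-2g\big[p_1\alpha_1+\mu P\sin(\delta t)\,\alpha_2\big].
\end{equation}
At $\mu=0$ they have the backaction-evading form of Refs.~\cite{Braginsky,Clerk,Malz}, and $|X(t)|\le2gP|\alpha(0)|e^{-\kappa t}$. Hence $\|u(t)\|\le\|u(0)\|+2gP|\alpha(0)|/\kappa$. Then $\Theta$ and $\alpha_2$ are bounded as well. This holds for every $\epsilon_0$ and needs no cutoff.

For $\mu>0$ we impose $|n|,|m|\le M$, with $M\ge2$ even. Only fluctuations $v(y)\cos z$ couple to the cavity, where $v$ is an even function containing odd $n$. On this subspace $h$ is an irreducible tridiagonal matrix, so its eigenvalues $\nu_j$ are simple. They are also positive. Indeed, $e^{iy}v(y)$ is an allowed $m=0$ state with the same mean energy as $v(y)\cos z$. It lacks the component $n=-M$, so it is not the $m=0$ ground state $\psi_0$, all of whose even-$n$ components are nonzero. In a real eigenbasis, Eq.~\eqref{eq:lin} reads
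\begin{equation}
\dot u_j=-i\nu_ju_j+ic_jX,\qquad\Theta=\sum_jc_j(u_j+u_j^*).
\end{equation}
We assume that at $\mu=0$, where $V=\pi^2\epsilon_0/4$, no sum $\nu_i+\nu_j$ and no difference $\nu_i-\nu_j$ with $i\ne j$ is an integer multiple of $\delta$. This excludes a countable set of detunings.

Now substitute $\alpha_1=\mu\tilde\alpha_1$ in Eq.~\eqref{eq:quad}, and regard $P$, $\nu_j$, and $c_j$ as independent parameters near their values at $\mu=0$. The coefficients are analytic in all parameters and have period $2\pi/\delta$. The force $X$ carries an overall factor $\mu$, so the system is triangular at $\mu=0$. Its Floquet multipliers there are $e^{-2\pi\kappa/\delta}$, which occurs twice, and $e^{\mp2\pi i\nu_j/\delta}$, which are simple by assumption. For small $\mu$ the first two stay inside the unit circle, and the others vary analytically.

For the exponent $-i\nu_j$, the unperturbed right Floquet solution is $u_j=e^{-i\nu_jt}$ together with the cavity field that it drives. The left solution has only a $u_j$ component. The first-order shift of the exponent is thus the time average of $ic_je^{i\nu_jt}X$, which equals $ic_j^2\mathcal G(\nu_j)$. In Eq.~\eqref{eq:resp} all higher harmonics cancel in pairs, because $p_1$ is real. The first harmonics have amplitudes $P(A\pm\mu)/2$, and therefore
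\begin{equation}
\mathcal G(\nu)=\frac{2g^2N\mu P^2A\,\delta}{\Omega^2-\nu^2-2i\kappa\nu},\qquad P^2A=\pi\epsilon_0+O(\mu).
\end{equation}
The exact shift vanishes at $c_j=0$ and is even in $c_j$, so the remainder is $O(\mu^2c_j^2)$. The decay rate is $c_j^2\,\im\mathcal G(\nu_j)+O(\mu^2c_j^2)$, which is Eq.~\eqref{eq:rate}. For sufficiently small $\mu>0$, depending on the parameters and on $M$, every mode with $c_j\ne0$ is damped. Modes with $c_j=0$ contribute to neither $\Theta$ nor $\alpha$, so both decay exponentially.

\end{document}
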